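# Dipolar Far Fields from Multipoles of Every Order in Emergent Electromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no finite list of multipole moments controls the far field of a neutral charge cluster in the spin-1/2 U(1) link model. The moments can be prescribed to any order while the distant flux is made dipolar with either sign, or exactly zero. In particular, pure multipoles of every order can generate dipolar fields, and their apparent dipole moments are unbounded. The proof folds the height function across a mirror line and compares the field of the cluster with a two-point function of the neutral model. In the hardcore dimer model we also obtain the effect at every order, with an explicit amplitude.

---

*Introduction*— A local conservation law on the links of a lattice acts as a Gauss law, and sites that violate it act as charges [1,2]. One expects the coarse-grained field of these charges to obey electrostatics. In two dimensions, a cluster whose moments of order below $n$ vanish should then have a field of size $O(r^{-n-1})$.

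Ben-Ami, Heyl and Moessner recently found an exception [3]. In their Monte Carlo simulations of the link model, an octupole produced a dipolar field, whereas the quadrupole and hexadecapole they studied behaved conventionally. They attributed this to a failure of superposition, which they also observed for dimers. Their evidence is numerical, and leaves open whether the effect persists to infinite distance and to higher orders.

Rigorous work has concentrated on other aspects. For dimers, well-separated holes generate the electrostatic field [4], and local patterns behave as dipoles [5]. The neutral link model is square ice, which is interacting. Its height has logarithmic variance [6]. A Gaussian scaling limit was proved for a range of six-vertex weights in Ref. [7] and extended to square ice in Ref. [8]. These results do not determine the field of a dense cluster of charges.

Here we show that the breakdown occurs at every order in both models. The main step is a lower bound on the far field that holds uniformly in distance and system size.

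*Models*— In the link model, each link of the square lattice carries an arrow with flux $1/2$. The charge $q_{\mathbf r}\in\{0,\pm1,\pm2\}$ is the net flux leaving the vertex $\mathbf r$. All arrow configurations with the given charges are equally likely. The moments of order $m$ are $\sum_{\mathbf r}q_{\mathbf r}x^iy^j$ with $i+j=m$.

We put the faces at integer points. In the neutral sector, the height $h$ increases by one from the right to the left of each arrow. Below, $\langle\cdot\rangle$ and $P$ refer to this sector, and $\langle X;U\rangle=\langle X\,1_U\rangle$.

We work on a cylinder $|x|\le W$, $y$ mod $2H$. The dangling arrows at each end alternate, in either of the two possible ways. We let $W\to\infty$ and then $H\to\infty$. By the Perron–Frobenius theorem in the zero-flux sector, this gives the same state as the balanced tori of Refs. [7,8].

We use the following part of the main theorem of Ref. [8].

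**Gaussian limit.** *The limiting state exists. Under dilation, the covariance of two height differences with disjoint pairs of endpoints converges to the covariance defined by the kernel $-(3/\pi^2)\ln|\mathbf r-\mathbf r'|$. The convergence is uniform on compact sets of such endpoints.*

To measure the far field, take a face $z=(x,y)$ with $y>0$ and its mirror image $\bar z=(x,-y)$. Let $\Phi(z)$ be the mean rightward flux through a curve from $\bar z$ to $z$ that avoids the neutral cluster. Define the apparent dipole moment

$$p(z)=\pi\,\frac{x^2+y^2}{y}\,\Phi(z).\tag{1}$$

In linear electrostatics, $p(z)$ tends to $\sum q_{\mathbf r}x$. It is $O(|z|^{1-n})$ if the moments of order below $n$ vanish.

In the hardcore dimer model, the field on a link, directed from white to black, is its occupation minus $1/4$. Static monomers have charge $-1$ on white sites and $+1$ on black sites. We use the uniform zero-slope state.

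*Breakdown at every multipole order*— Our main result concerns the link model.

**Theorem 1.** *Fix $n\ge1$ and a neutral integer charge distribution $q_0$ of finite support. For every sufficiently large $L$, each of the following is realised by a cluster in $|x|,|y|\le L+1$ whose moments of order below $n$ equal those of $q_0$.*

*(a) There are constants $0<c<C$ such that $c\le p(z)\le C$ for all sufficiently distant $z$ in any given cone $|x|\le Ky$. The same can be achieved for $-p(z)$.*

*(b) $p(z)=0$ for every $z$ outside the square.*

*(c) $\limsup_{y\to\infty}p(0,y)\ge c_0L/\sqrt{\ln L}$, where $c_0>0$ is an absolute constant.*

Let $q_0$ be the $m$-th finite difference of a point charge, and take $n=m+1$. Part (a) then gives a pure multipole of order $m$ with a dipolar far field, for every $m\ge2$, even or odd. If instead $q_0$ is a dipole, its far field can be reversed by (a), or its dipolar flux removed by (b).

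For dimers we obtain the amplitude as well. Write positions, lattice directions $e\in\{\pm1,\pm i\}$ and dipole moments as complex numbers.

**Theorem 2.** *For all integers $n,k\ge1$ and every $\eta>0$, there is a finite set of monomers with no moments of order below $n$ whose field along $e$, averaged over a $2\times2$ cell, is*

$$\operatorname{Re}\frac{e\,p}{2\pi z^2}+O(|z|^{-3}),\qquad \Big|p-\frac{4k}{\pi}\Big|<\eta.\tag{2}$$

An isolated pair of adjacent monomers has $|p|=4/\pi$. A multipole of any order can therefore mimic any number of elementary dipoles.

*Breakdown of superposition*— The mechanism is that a vertex of charge $\pm2$ freezes its four links. The rest of the lattice sees only the resulting boundary condition, and different charges can impose the same one.

For a small example, take two horizontally adjacent neutral vertices whose three horizontal arrows read $\rightarrow\leftarrow\rightarrow$. This fixes their four vertical arrows. Reversing the three horizontal arrows, or instead the four vertical ones, produces the charges

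$$\begin{matrix}-1&+2&-2&+1\end{matrix}\qquad\text{or}\qquad\begin{matrix}+1&-1\\-2&+2\\+1&-1\end{matrix}$$

The first has dipole moment one, and the second is a pure octupole. In both sectors the same seven links are frozen, and all other links obey identical constraints. The dipole and the octupole thus have exactly the same field on every other link.

This freedom is general. Let $B_L$ be the faces with $|x|,|y|\le L$. A *pattern* is a height function $a$ on $B_L$, normalised by $a(0)=0$. We call it *gentle* if $|a|\le\varepsilon L$, where $\varepsilon>0$ depends only on $n$ and is fixed in the End Matter.

**Lemma 1.** *Fix $n$ and $q_0$, and let $L$ be large. For every gentle pattern $a$ of positive probability, there is a cluster in $|x|,|y|\le L+1$ with the same moments of order below $n$ as $q_0$, outside which the arrows are distributed as in the neutral ensemble conditioned on $a$.*

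The difficulty is to prove that some gentle pattern has a dipolar field. Set

$$v(z)=\tfrac12[h(z)-h(\bar z)],\qquad w_j=(0,j),\qquad D(z)=\langle v(w_1)v(z)\rangle .$$

By Lemma 1, $\Phi(z)$ is the mean of $v(z)$ conditioned on the pattern. For an explicit pattern, whose occurrence we denote by $A$, we prove in the End Matter that

$$\tfrac{\kappa}{4}D(z)\le\langle v(z);A\rangle\le D(z),\tag{3}$$

with $\kappa>0$ independent of $z$ and of the system size. In the Supplemental Material (SM) we deduce from the Gaussian limit that, uniformly in cones,

$$D(z)\sim\frac{3}{\pi^2}\,\frac{y}{x^2+y^2}.\tag{4}$$

Together these give Theorem 1(a).

For dimers, the departure from superposition can be evaluated in closed form (see SM). Two aligned horizontal monomer pairs displaced by $(0,2)$ have $\pi/4\approx0.79$ times the superposed moment. For the displacement $(1,1)$, the longitudinal moment is $\pi/(2\pi-4)\approx1.38$ times the superposed one. Suppression and enhancement, seen in different models in Ref. [3], thus both occur within one model.

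*Discussion & Outlook*— The failure found in Ref. [3] is not special to octupoles, and it survives the thermodynamic limit. Cancelling further moments cannot by itself guarantee a faster decay.

Lemma 1 and Eq. (3) do not rely on Ref. [8], apart from the existence of the limiting state. With Eq. (10) below, they show that the sum of $\Phi(0,y)$ over large odd $y\le Y$ grows like the height variance across a distance $Y$. Roughness alone therefore excludes quadrupolar or faster decay. The Gaussian limit upgrades this to a statement at each distance.

In the link model we bound $p(z)$ but do not prove that it converges, and the constant in Theorem 1(a) is far from optimal. Our clusters are large, and we do not determine the amplitude of the particular octupole simulated in Ref. [3]. It would also be interesting to know whether $L/\sqrt{\ln L}$ in (c) can be raised to $L^2$.

## End Matter

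*Charges with prescribed moments*— Following Prouhet [9], let

$$t(X)=\prod_{k=0}^{n-1}\big(1-X^{3^k}\big)=\sum_{j=0}^{J}t_jX^j .$$

Then $t_0=1$ and $t_j\in\{0,(-1)^j\}$. The $n$-fold zero at $X=1$ gives $\sum_jt_jj^m=0$ for $m<n$. Hence, for any finite distribution $\rho$ and lattice vector $\mathbf s$,

$$\sum_jt_j\,\rho(\mathbf r-j\mathbf s)\quad\text{has no moments of order below }n.\tag{5}$$

We set $\varepsilon=1/(8J)$. We will also use that the pointwise minimum, maximum and median of height functions of equal parity are height functions.

*Proof of Lemma 1.* We first flatten the interior of the pattern. With $g$ running over the outermost faces of $B_L$, put

$$a^+(f)=\min_g\,[a(g)+|f-g|_1],\qquad a^-(f)=\max_g\,[a(g)-|f-g|_1].$$

Replace $a$ by the median of $a^-$, $a^+$ and $(x+y)\bmod2$. The outermost heights are unchanged. At depth at least $\varepsilon L+1$, every even face now has height zero. At depth at least $\varepsilon L+2$, each odd face may therefore be given height $+1$ or $-1$ independently.

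Next consider the block of vertices $|x|,|y|<L$. Redirect the links touching its perimeter so that the perimeter vertices are alternately all-out and all-in. This reverses fewer than $24L$ links. Each reversal creates an elementary dipole, with charge $-1$ at the old tail and $+1$ at the old head.

The perimeter charges are $\pm2$, so these links are frozen and the interior decouples. Each vertex just outside the block carries exactly the charge that compensates any reversal of its link. The outside arrows therefore obey the constraints of the neutral ensemble conditioned on $a$. This remains true after any further reversals deep inside the block.

For large $L$, the present charge minus $q_0$ is a sum of at most $25L$ elementary dipoles in the box. Treat them one at a time. By Eq. (5), the moments of such a dipole $d$ are cancelled by creating $t_j\,d(\mathbf r-j\mathbf s)$ for $1\le j\le J$.

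Choose both components of $\mathbf s$ to point towards the centre, with moduli between $L/(4J)$ and $L/(2J)$. The required links then lie at depth at least $2\varepsilon L$. Each borders exactly one odd face. The height of that face fixes the direction of the link, so reversing the link creates a dipole of whichever sign we need.

It remains to make these odd faces distinct. They are distinct within one progression because $\mathbf s$ is long. At most $25LJ$ faces have been used earlier, and each excludes at most $2J$ values of $\mathbf s$. There are at least $(L/(4J)-1)^2$ candidates, which exceeds $50LJ^2$ for large $L$. ∎

*Folding*— We combine mirror cluster moves [10] and cluster swapping [11] with reflections of a height about a level [12]. We work on a finite cylinder, and no constant below depends on its size.

On the rectangle $\Omega=[-W,W]\times[0,H]$, let $u(f)=\frac12[h(f)+h(\bar f)]$. Neutral configurations correspond bijectively to integer pairs $(u,v)$ such that:

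- across each link, one of $u,v$ changes by $\pm1$ and the other is constant;
- $v=0$ on $\partial\Omega$;
- $u(0)=0$, and $u$ has period two along each end.

**Lemma 2.** *Condition on $u$ and on the values of $v$ on a set $\Pi\supset\partial\Omega$. Suppose that every path from $f$ to $\Pi$ first meets $\Pi$ at a face with $k\le v\le k'$. Then the conditional mean of $v(f)$ lies in $[k,k']$.*

*Proof.* If $v(f)>k'$, the component of $f$ in $\{v>k'\}$ avoids $\Pi$, and its neighbours have $v=k'$. The map $v\mapsto2k'-v$ on this component preserves all constraints. It injects the configurations with $v(f)=k'+j$ into those with $v(f)=k'-j$. The mean is therefore at most $k'$. The lower bound is symmetric. ∎

A *domain* is a nearest-neighbour component of $\{v\ne0\}$. On each domain $v$ has one sign, which can be reversed independently of the others. Write $f\leftrightarrow z$ if the two faces lie in the same positive domain. For any event $U$ determined by $u$ and $|v|$,

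$$\langle v(f)v(z);U\rangle=2\langle v(f)v(z);U,\ f\leftrightarrow z\rangle.\tag{6}$$

*Contours*— A *contour* $\gamma$ is the outer boundary of a positive domain. Its outside consists of the faces reachable from $\partial\Omega$ without entering the domain, diagonal steps being allowed. Enlarging the domain can only enlarge the inside.

The contour is a closed walk along links. The faces bordering it have $v=1$ inside and $v=0$ outside. Where three inside faces meet one outside face, the middle inside face also belongs to the domain, and so has $v\in\{1,2\}$. We call all these faces the *collar* of $\gamma$.

Conversely, these values on the collar force $\gamma$ to be a contour. The inner collar is a connected positive chain, and the zeros prevent its domain from crossing $\gamma$. The occurrence of $\gamma$ therefore depends only on the collar.

Apply Lemma 2 with $\Pi$ the union of the collar and $\partial\Omega$. Given $\gamma$, the mean of $v(z)$ is zero for $z$ outside and lies in $[1,2]$ for $z$ inside.

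Let $\mathcal E_j$ be the event that $w_j$ borders a contour from the inside and that $z$ lies inside this contour. Then

$$\langle v(w_j)v(z)\rangle\ge2\langle v(z);\mathcal E_j,\ w_j\leftrightarrow z\rangle=2\langle v(z);\mathcal E_j\rangle\ge2P(\mathcal E_j).\tag{7}$$

The first step uses Eq. (6). The equality holds because a domain containing $z$ but not $w_j$ can be reversed without affecting $\mathcal E_j$.

Now let $A$ be the event that $B_L$ shows the step pattern

$$a(x,y)=\operatorname{sgn}y+\big[(x+\max(|y|,1)+1)\bmod2\big].$$

It has $|a|\le2$, so it is gentle for large $L$. It also has $v=1$ on every face of $B_L$ with $y\ge1$.

Whenever $v(w_1)=1$, the face $w_1$ borders the contour of its domain, because it is adjacent to $\partial\Omega$. On $A$, all faces of $B_L$ with $y\ge1$ lie inside this contour at level one. Adding them to $\Pi$ leaves the bounds from Lemma 2 unchanged. Summing over contours gives

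$$P(\mathcal E_1\cap U)\le\langle v(z);U\rangle\le2P(\mathcal E_1\cap U),\qquad U=A\ \text{ or }\ U=\{v(w_1)=1\}.\tag{8}$$

In particular, $2P(\mathcal E_1)\le D(z)\le4P(\mathcal E_1)$.

*Flatness near a contour*— The event $\mathcal E_1$ is rare when $z$ is distant. We must exclude that it forces a steep surface near the origin, where the hard constraints would forbid inserting $A$.

Let $S_L$ be the event that $|u|$ or $|v|$ exceeds $\varepsilon L/2$ somewhere in $B_L\cap\Omega$. Outside $S_L$, the pattern on $B_L$ is gentle.

**Lemma 3.** *For every contour $\gamma$, $P(S_L\mid\gamma)\le\eta_L$, where $\eta_L$ is independent of $\gamma$ and decays exponentially in $L$.*

*Proof.* We use the martingale method of Ref. [13]. Condition also on $u$ and on the collar values. By Lemma 2, every $v(f)$ has mean in $[0,2]$.

The constraints on $v$ are preserved by minima and maxima. Its law is therefore monotone in the pinned values, by Holley's inequality [14]. Raising all pinned values by two raises every mean by two, so raising just one raises each mean by an amount in $[0,2]$.

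Reveal $v$ along a path of at most $2L$ steps from the origin to $f$. Each new value has at most two options, which differ by two. The Azuma–Hoeffding inequality thus bounds the probability of a deviation $\tau$ from the mean by $2e^{-\tau^2/4L}$.

For $u$, condition instead on all of $v$. The mean of $u(f)$ vanishes by the symmetry $u\mapsto-u$, and the same argument applies. Take $\tau=\varepsilon L/2-2$ and sum over the $O(L^2)$ faces. ∎

*Proof of Theorem 1(a,b)*— Choose $L'$ with $\eta_{L'}\le\frac12$ and $\varepsilon L'\le L'-L-2$. At least half of the configurations in $\mathcal E_1$ then have $|h|\le\varepsilon L'$ on $B_{L'}$.

Let $f^*$ be the face of $B_L$ nearest to $f$, and extend the step pattern by $b^\pm(f)=a(f^*)\pm|f-f^*|_1$. On $B_{L'}$, replace $h$ by

$$h'=\operatorname{median}(b^-,h,b^+).$$

We have $h'=h$ on the outermost faces of $B_{L'}$, so the result is an allowed configuration. We also have $h'=a$ on $B_L$, so it belongs to $A$.

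Above the axis, $b^\pm(f)=b^\pm(\bar f)+2$. Since the median is monotone, $h(f)\ge h(\bar f)+2$ implies $h'(f)\ge h'(\bar f)+2$. The set $\{v\ge1\}$ therefore only grows, and $\mathcal E_1$ still holds.

The map is at most $2^{|B_{L'}|}$-to-one. Hence

$$P(\mathcal E_1\cap A)\ge\kappa P(\mathcal E_1),\qquad\kappa=2^{-|B_{L'}|-1}.$$

With Eq. (8), this proves Eq. (3). That inequality involves only local observables, so it passes to the infinite system. There Eq. (4) shows that $P(A)>0$, and Lemma 1 gives a cluster with $\Phi(z)=\langle v(z);A\rangle/P(A)$. This proves (a). The mirrored pattern gives the opposite sign.

For (b), use the pattern $(x+y)\bmod2$. The same median map shows that it has positive probability. It is mirror symmetric, so $\Phi$ vanishes identically. ∎

*Proof of Theorem 1(c)*— If $w_L\leftrightarrow z$, the contour of their domain separates $w_L$ from the origin. Then, for some $j\le L$, the event $\mathcal E_j$ holds and $w_j\leftrightarrow z$. Also, $|v|\le L$ on $B_L$. Equation (6) and the sign reversal used in Eq. (7) give

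$$\begin{aligned}\langle v(w_L)v(z);S_L\rangle&\le2L\sum_{j\le L}\langle v(z);S_L\cap\mathcal E_j\rangle\le2L^2\sum_{j\le L}P(S_L\cap\mathcal E_j)\\&\le L^2\eta_L\sum_{j\le L}\langle v(w_j)v(z)\rangle.\end{aligned}\tag{9}$$

The second inequality is Lemma 2 with the collar and $B_L\cap\Omega$ pinned. The third uses Lemma 3 and Eq. (7).

Pass to the infinite system and let $z=(0,y)$ with $y\to\infty$. By Eqs. (4) and (10), $\langle v(w_j)v(z)\rangle\sim3j/(\pi^2y)$. For large $L$, Eq. (9) is therefore less than half of $\langle v(w_L)v(z)\rangle$. Thus, for large $y$,

$$\sum_{a\notin S_L}P(a)\,v_a(w_L)\,\Phi_a(z)\ge\frac{L}{\pi^2y},$$

where $v_a$ is the value of $v$ in the pattern $a$, and $\Phi_a$ is the conditional flux.

The same two equations give $\langle v(w_L)^2\rangle=O(\ln L)$. By the Cauchy–Schwarz inequality, some gentle pattern has $\pi y|\Phi_a(z)|\ge c_0L/\sqrt{\ln L}$. Mirroring it if necessary makes $\Phi_a$ positive. There are finitely many patterns, so one of them works for infinitely many $y$. Lemma 1 completes the proof. ∎

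## Supplemental Material

### Two-point function of the link model

We derive Eq. (4) using reflection positivity. See Ref. [7] for this tool in the six-vertex model, and Ref. [15] for related pointwise asymptotics.

Let $V(x,y)=\langle[h(x,y)-h(0)]^2\rangle$. Translation and mirror invariance give

$$\langle v(w_m)v(x,y)\rangle=\tfrac14[V(x,y+m)-V(x,y-m)]=\sum_{j=1}^{m}D(x,y-m-1+2j).\tag{10}$$

Let $y\to\infty$ with $x/y$ bounded and $m/y$ in a compact subset of $(0,1)$. By the Gaussian limit, Eq. (10) equals

$$\frac{3}{4\pi^2}\ln\frac{x^2+(y+m)^2}{x^2+(y-m)^2}+o(1).\tag{11}$$

This determines averages of $D$. To remove the average, we show that $D$ varies slowly.

Given the heights on the two mirror lines and the ends, the two halves of the cylinder are independent and identically distributed. Hence $\langle\bar FF'\rangle$ is a positive semidefinite form on observables of the upper half, where $\bar F$ is the mirror image of $F$.

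For $k\ge1$, put $F_{x,k}=h(x,k+1)-h(x,k-1)$. Expanding in terms of $V$ gives

$$\langle\bar F_{0,j}F_{x,k}\rangle=2\delta(x,j+k),\qquad\delta(x,y)=D(x,y-1)-D(x,y+1).$$

Positivity and the Cauchy–Schwarz inequality imply

$$\delta(0,2k)\ge0,\qquad|\delta(x,j+k)|\le\tfrac12[\delta(0,2j)+\delta(0,2k)].\tag{12}$$

Thus $D(0,y)$ is nonincreasing along odd $y$. It lies between its averages over the odd integers in $[y,(1+\alpha)y]$ and in $[(1-\alpha)y,y]$. Evaluating these by Eq. (11) and then letting $\alpha\to0$ gives $D(0,y)\sim3/(\pi^2y)$ for odd $y$.

Now take any $x$, and any $y\le y'\le(1+\alpha)y$ of equal parity. Apply Eq. (12) with $|j-k|\le1$ and telescope:

$$|D(x,y)-D(x,y')|\le\sum_{y\le2k\le y'}\delta(0,2k)\le\frac{3\alpha/\pi^2+o(1)}{y}.$$

By Eq. (11), the average of $D(x,y')$ over these $y'$ is $3y/[\pi^2(x^2+y^2)]+[O(\alpha)+o(1)]/y$, uniformly in cones. Letting $y\to\infty$ and then $\alpha\to0$ proves Eq. (4).

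### Dipole moments in the dimer model

We use the following standard facts [16]. Give the link from a white site $w$ to $b=w+e$ the Kasteleyn weight $e$. The probability of dimers $(w_i,b_i)$ is $\prod_i(b_i-w_i)\det M$, where $M_{ij}=G(b_i-w_j)$. The function $G$ is odd. With $\sigma_z=(-1)^{\operatorname{Im}z}$, it satisfies

$$G(e)=\frac{\bar e}{4},\qquad\overline{G(z)}=\sigma_zG(z),\qquad G(z)=\frac1{2\pi}\Big(\frac1z+\frac{\sigma_z}{\bar z}\Big)+O(|z|^{-2}).$$

Placing monomers on the sites $w_i,b_i$ has the same effect on all other links as conditioning on these dimers. We first recover the dipolar form of the response [5] in our normalisation. By the Schur complement, the field on another link $(w,b)$ is

$$-e\sum_{i,j}G(b-w_j)\,(M^{-1})_{ji}\,G(b_i-w).$$

Insert the asymptotics at $w=z$. The terms in $z^{-2}$ and $\bar z^{-2}$ are complex conjugates, because $\bar M_{ij}=\sigma_{b_i}M_{ij}\sigma_{w_j}$ and $e\sigma_b\sigma_w=\bar e$. The terms in $|z|^{-2}$ alternate as $(-1)^y$ in the horizontal field and as $(-1)^x$ in the vertical field. They drop out of the cell average at this order. What remains has the form of Eq. (2), with

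$$p=\frac1\pi\sum_{i,j}(M^{-1})_{ij}.\tag{13}$$

The pair $d$ on the sites $0,1$ has $p=4/\pi$. The known values $G(1+2i)=iG(2+i)=1/\pi-1/4$ give $p=2$ for two such pairs displaced by $(0,2)$. For the displacement $(1,1)$ they give $p=4/(\pi-2)-4i/\pi$. These yield the ratios quoted in the main text.

*Proof of Theorem 2.* Let $\rho$ be the ring of ten monomers that completes $d$ to a $4\times3$ rectangle. Whether or not $d$ is present, the ring acts on the outside as this rectangle of six frozen dimers. Call its moment in Eq. (13) $p_\rho$.

A translation by an odd vector reverses all charges. It sends $M$ to $-M^{T}$, and so reverses $p$.

Let $T=\{j:t_j\ne0\}$ and let $\ell$ be large and odd. Place a copy of $d$ at $(0,j\ell)$ for each $j\in T$. Place a copy of $\rho$ at $(j'\ell,j\ell)$ for each $j'\in T$ and $j\in T\setminus\{0\}$. Since $t_j=(-1)^j$ on $T$, the generating polynomial of the charges is

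$$t(Y^\ell)\,d(X,Y)+t(X^\ell)\,[t(Y^\ell)-1]\,\rho(X,Y).$$

By Eq. (5), all moments of order below $n$ vanish for every such $\ell$.

Every copy of $d$ except the one at the origin is enclosed by a ring. As $\ell\to\infty$, the matrix $M$ becomes block diagonal, with one block for the exposed pair and one for each rectangle. The blocks are invertible, since a finite patch of the columnar covering has positive probability. Therefore

$$p\longrightarrow\frac4\pi+p_\rho\,t(1)\,[t(1)-1]=\frac4\pi .$$

By the same argument, $k$ widely separated even translates of this cluster have $p$ as close as desired to $4k/\pi$. ∎
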